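\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{A short proof of the Marx--Wollan immersion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marx and Wollan proved that for $k \ge 4$, a $k$-edge connected graph of sufficiently large
tree-cut width immerses any given graph of maximum degree $k$. We derive their theorem directly
from the grid minor theorem and the max-flow min-cut theorem. The argument needs no tangles and no
structure theorem for immersions, and it does not take the case $k=4$ as known.
\end{abstract}

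\section{Introduction}

Graphs in this article are finite and loopless, and parallel edges are allowed. Our subject is the
following containment relation, also known as weak immersion.

\begin{definition}
An \emph{immersion} of a graph $H$ in a graph $G$ consists of an injection
$\pi \colon V(H) \to V(G)$ and pairwise edge-disjoint paths of $G$, one for each edge of $H$, such
that the path for an edge with ends $u$ and $v$ joins $\pi(u)$ to $\pi(v)$. The vertices $\pi(v)$
are called \emph{branch vertices}.
\end{definition}

Tree-cut width, introduced by Wollan \cite{W}, measures how well a graph can be taken apart along
small edge cuts. Marx and Wollan showed that once the edge connectivity of $G$ is at least four and
at least the maximum degree of $H$, only small tree-cut width can prevent an immersion of $H$.

\begin{theorem}[\cite{MW}]\label{thm:main}
For all integers $k \ge 4$ and $n \ge 1$ there is an integer $g(k,n)$ such that every $k$-edge
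connected graph of tree-cut width greater than $g(k,n)$ contains an immersion of every $n$-vertex
graph of maximum degree at most $k$.
\end{theorem}

We know of two earlier proofs. The one in \cite{MW} relies on the case $k=4$, due to Chudnovsky,
Dvo\v{r}\'ak, Klimo\v{s}ov\'a and Seymour \cite{CDKS}, whose argument uses the grid minor theorem
and routing theorems from Graph Minors VII, XII and XIII. It also needs the structure theorem for
excluded immersions \cite{W}, a theorem on tangles \cite{RS23}, and a theorem on linking through a
clique minor \cite{RS13}. Vertices with many neighbors receive a separate treatment, for which
Dvo\v{r}\'ak and Klimo\v{s}ov\'a \cite{DK} gave an alternative based on splitting off edges. The
second proof is by Liu \cite{L2}, who obtains Theorem \ref{thm:main} from a more general
decomposition theorem built on his theory of edge-tangles \cite{L1}.

The purpose of this article is to give a short proof. Of the results just listed we keep only the
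grid minor theorem, on which both earlier proofs also depend. Apart from it we use max-flow min-cut
and the basic properties of tree decompositions.

The proof is organized around \emph{weaves}, which are families of edge-disjoint connected
subgraphs that pairwise intersect. A weave is essentially a clique minor of the line graph, or
what Liu \cite{L1} calls thorns. The plan of finding such a family and then attaching branch
vertices to it comes from \cite{MW}, where Seymour is credited for the use of the line graph.
Liu \cite{L1} follows this plan too, and treats a vertex of large degree as one more source of
thorns, as we will. Our contribution is a short direct argument for each step. To find a weave, we
enlarge the branch sets of a grid minor until they cover the graph. Every jump across the grid is
then a single edge, and where there are no long jumps, one application of Menger's theorem produces
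a crossing. The branch vertices are chosen greedily, and they are attached to the weave by a single
flow. Further credit is given next to each lemma.

Section \ref{sec:tcd} defines tree-cut width and weaves, and shows that in the absence of a large
weave it is enough to bound the tree-width. Section \ref{sec:grid} provides that bound for 4-edge
connected graphs. Section \ref{sec:link} gives a cut condition under which prescribed vertices can
be linked through a weave. In Section \ref{sec:proof} we find vertices satisfying this condition
and deduce Theorem \ref{thm:main}.

Our notation is as follows. We write $[n]$ for $\{1, \dots, n\}$. For $Y \subseteq V(G)$, let
$\delta_G(Y)$ be the set of edges between $Y$ and $V(G) \setminus Y$, and let
$d_G(Y) = |\delta_G(Y)|$. We drop the subscript when the graph is $G$. Thus $G$ is $k$-edge
connected if $d(Y) \ge k$ for every non-empty proper subset $Y$ of $V(G)$. The set $Y$ is
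\emph{connected} if the induced subgraph $G[Y]$ is. A subgraph and a vertex set \emph{meet} if they
have a vertex in common, and \emph{miss} each other otherwise.

\section{Tree-cut decompositions and weaves}\label{sec:tcd}

We use the definition of width that \cite{MW} gives for 3-edge connected graphs.

\begin{definition}
A \emph{tree-cut decomposition} of a 3-edge connected graph $G$ consists of a tree $T$ and pairwise
disjoint, possibly empty, sets $X_s$ for $s \in V(T)$ whose union is $V(G)$. Each edge of $T$ splits
these sets into two groups and so determines an edge cut of $G$. The \emph{adhesion} is the largest
size of such a cut, or $0$ if $T$ has no edge. The \emph{torso} at $s$ is obtained from $G$ by
shrinking $\bigcup_{s' \in V(T')} X_{s'}$ to one vertex for each component $T'$ of $T-s$. The
\emph{width} is the maximum of the adhesion and the numbers of vertices of the torsos, and the
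\emph{tree-cut width} of $G$ is the least width of such a decomposition.
\end{definition}

All we need to know about the torso at $s$ is that it has at most $|X_s| + \deg_T(s)$ vertices.

\begin{definition}
A \emph{weave of order $t$} in $G$ is a set of $t$ pairwise edge-disjoint connected subgraphs of
$G$, called \emph{strands}, every two of which share a vertex, together with $t$ distinct vertices,
called \emph{roots}, one chosen from each strand.
\end{definition}

The next lemma combines the contraction of parallel edges from \cite{MW} with the observation from
\cite{W} that bounded degree and bounded tree-width imply bounded tree-cut width.

\begin{lemma}\label{lem:tcw}
Let $t \ge 2$ and $w \ge 1$ be integers. If a 3-edge connected graph $G$ has tree-width less than
$w$ and no weave of order $t$, then its tree-cut width is at most $wt^3$.
\end{lemma}

\begin{proof}
Every vertex has fewer than $t$ neighbors, since edges from one vertex to $t$ distinct neighbors
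form a weave rooted at those neighbors. Consider the graph on $V(G)$ in which two vertices are
adjacent when $G$ has at least $t$ edges between them, and call the vertex sets of its components
\emph{clusters}. Every cluster has fewer than $t$ vertices, since $t$ edge-disjoint trees on the
same $t$ vertices form a weave. It follows that $d(X) < t^3$ for every cluster $X$.

Contracting the clusters gives a minor of $G$. This minor has a tree decomposition
$(T, (W_s)_{s \in V(T)})$ in which each bag $W_s$ consists of at most $w$ clusters. By duplicating
bags, we may assume that $T$ has maximum degree at most three. Assign each cluster to one node whose
bag contains it, and let $X_s$ be the union of the clusters assigned to $s$. This is a tree-cut
decomposition of $G$ whose torsos have at most $wt+3 \le wt^3$ vertices.

Let $ss' \in E(T)$, and suppose that an edge of $G$ joins clusters assigned to opposite sides of
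$ss'$. Some bag contains both clusters. Hence one of them occurs in bags on both sides of $ss'$, and
so belongs to $W_s$. The cut determined by $ss'$ is therefore contained in
$\bigcup_{X \in W_s} \delta(X)$, and has size at most $wt^3$.
\end{proof}

\section{Excluding a weave}\label{sec:grid}

We now show that a 4-edge connected graph without a large weave has bounded tree-width. The
starting point is the grid minor theorem of Robertson and Seymour; see \cite{Diestel} for a
textbook proof.

\begin{theorem}[\cite{RS5}]\label{thm:grid}
For every $\ell \ge 1$ there is a positive integer $w(\ell)$ such that every graph of tree-width at
least $w(\ell)$ has the $\ell \times \ell$ grid as a minor.
\end{theorem}

The following lemma is the part of \cite{CDKS} that we need. We borrow from that paper the division
into long and short jumps, and the device of pairing up long jumps through a connected subgraph.

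\begin{lemma}\label{lem:grid}
For every $t \ge 2$ there is an integer $\ell(t)$ such that every 4-edge connected graph $G$ with
an $\ell(t) \times \ell(t)$ grid minor has a weave of order $t$.
\end{lemma}

\begin{proof}
Set
\[
r = 2t, \qquad L = t(8r+1), \qquad N = 4rt^2L^2, \qquad \ell(t) = N+2r,
\]
and take the vertices of the grid to be the \emph{points} of $\{1-r, \dots, N+r\}^2$. As $G$ is
connected, we may enlarge the branch sets of the minor until they partition $V(G)$. The
\emph{position} of a vertex is the point whose branch set contains it. For a set $U$ of points, let
$G_U$ be the subgraph induced by the vertices with position in $U$. If $U$ is connected in the
grid, then $G_U$ is connected.

Call an edge of $G$ \emph{long} if the positions of its ends differ by more than $r$ in some
coordinate. Divide $[N]^2$ into $(N/L)^2$ \emph{blocks} of $L \times L$ points each.

\medskip
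\noindent\textbf{Case 1.} \emph{Every block contains the position of an end of a long edge.}

Choose one such end and edge for each block. From its chosen end, each of these edges goes more
than $r$ steps up, down, left or right. By symmetry we may assume that at least
$N^2/(4L^2) = rt^2N$ of them go up. The chosen ends have distinct positions, and at least $rt^2$ of
those going up lie in one row $y_0 \in [N]$. Taking every $r$th one, we obtain vertices
$u_1, \dots, u_{t(t-1)}$ with positions $(x_i, y_0)$ such that $x_{i+1} \ge x_i + r$ and each $u_i$
has a neighbor above row $y_0+r$.

Let $K$ be the subgraph induced by the vertices above row $y_0+r$, together with the vertices $u_i$
and an edge from each $u_i$ to such a neighbor. Then $K$ is connected. Pair up the vertices $u_i$ by
$\binom t2$ paths in $K$, choosing the pairing and the paths to minimize the total length. These
paths are edge-disjoint: if two of them shared an edge $e$, we could delete $e$ from both and rejoin
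the four pieces at the ends of $e$. Name the paths $P_{ab}$ for $1 \le a < b \le t$, and label one
end of $P_{ab}$ with $a$ and the other with $b$. Let $a_i$ be the label of $u_i$.

We now run $t$ parallel strips along row $y_0$, moving them up and down so that strip $a_i$ passes
through $u_i$. Since $x_{i+1} - x_i \ge 2t$, there is a function
$h \colon [N] \to \{2, \dots, 2t\}$ with $h(x_i) = 2a_i$ for all $i$ and $|h(x+1) - h(x)| \le 1$
for all $x<N$. For $a \in [t]$ let
\[
U_a = \bigl\{ (x,y) : x \in [N], \ y - y_0 + h(x) \in \{2a, 2a+1\} \bigr\}.
\]
These sets are pairwise disjoint, and $(x_i, y_0) \in U_{a_i}$. They lie between rows $y_0-r$ and
$y_0+r$, so no $G_{U_a}$ has an edge in $K$. Each $U_a$ is connected, because it has two adjacent
points in each of the columns $1, \dots, N$, and these shift by at most one from one column to the
next. Hence the subgraphs
\[
B_a = G_{U_a} \cup \bigcup_{b > a} P_{ab} \qquad (a \in [t])
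\]
are connected and pairwise edge-disjoint. For $a<b$, both $B_a$ and $B_b$ contain the end of
$P_{ab}$ labeled $b$. Choosing a root in each $G_{U_a}$ gives a weave of order $t$.

\medskip
\noindent\textbf{Case 2.} \emph{Some block contains the position of no end of a long edge.}

Divide this block into a $t \times t$ array of \emph{cells} of $(8r+1) \times (8r+1)$ points each.
For each cell choose a vertex positioned at its center, called its \emph{hub}, and four vertices
positioned at the midpoints of its four sides, called its \emph{ports}. We choose them so that the
ports on facing sides of neighboring cells are adjacent in $G$.

\begin{claim}\label{cl:cross}
For every cell $C$, the graph $G_C$ contains four edge-disjoint paths from the hub, one to each port.
\end{claim}

Let $J = G_C$, let $v$ be the hub, and let $Q$ be the set of ports. Suppose that the claim fails.
By Menger's theorem, applied after joining a new vertex to the four ports, there is a set
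$Y \subseteq V(J)$ with $v \in Y$ and
\[
d_J(Y) + |Y \cap Q| \le 3.
\]
Passing to the component of $J[Y]$ that contains $v$, we may assume that $Y$ is connected.

An \emph{arm} is one of the four straight segments of $4r$ points leading from the center, which is
not included, to the midpoint of a side. If $A$ is an arm and $G_A$ meets $Y$, then $G_A$ contains
a vertex of $Y \cap Q$ or an edge of $\delta_J(Y)$. The arms are disjoint, so $G_A$ misses $Y$ for
some arm $A$.

Define the \emph{level} of a vertex of $G$ as the distance, in the maximum norm, from its position
to the center of $C$. Thus $V(J)$ is the set of vertices of level at most $4r$. For each
$j \in [4r]$, the vertices of level $j$ induce a connected subgraph of $J$ which contains a vertex
of $G_A$. If this subgraph meets $Y$, then it contains an edge of $\delta_J(Y)$. Hence at most three
non-zero levels occur in $Y$. Now $Y$ is connected, $v$ has level $0$, and the level changes by at
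most $r$ along any edge of $G$ with an end in $Y$. So the vertices of $Y$ have level at most $3r$,
and all their neighbors lie in $J$. Thus $d_G(Y) = d_J(Y) \le 3$. As $Y$ contains $v$ and misses
$G_A$, this contradicts the edge connectivity of $G$ and proves the claim.

\medskip
Fix the paths of Claim \ref{cl:cross} in every cell. For $a \in [t]$, take the paths to the left and
right ports in the $a$th row of cells and the paths to the top and bottom ports in the $a$th column
of cells. Add an edge between each two facing ports along this row and along this column, and call
the result $B_a$. The subgraphs $B_a$ are connected and pairwise edge-disjoint, and both $B_a$ and
$B_b$ contain the hub of cell $(a,b)$. With the hub of cell $(a,a)$ as the root of $B_a$, they form
a weave of order $t$.
\end{proof}

\section{Linking to a weave}\label{sec:link}

A set that misses one strand of a weave cannot contain any strand entirely, because strands
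pairwise intersect. Since strands are connected and edge-disjoint, we have the following.

\begin{observation}\label{obs:cut}
If $Y \subseteq V(G)$ misses some strand of a weave, then every strand that meets $Y$ has an edge in
$\delta(Y)$. In particular, $Y$ contains at most $d(Y)$ roots.
\end{observation}

The next lemma is an edge version of the theorem of Robertson and Seymour on linking through a
clique minor \cite[Section 5]{RS13}. To prove it, we reserve some strands as targets and send flow
to them without using their edges. If too little flow arrives, we release the strands that meet the
source side of the farthest minimum cut, and this increases the flow. Working with the farthest
minimum cut is a standard technique, familiar from the theory of important separators \cite{M}.

\begin{lemma}\label{lem:link}
Let $m \ge 1$, let $\cB$ be a weave of order at least $m^2$ in a graph $G$, and let
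$x_1, \dots, x_m$ be vertices of $G$, not necessarily distinct. Suppose that
\[
d(Y) \ge |\{ i : x_i \in Y \}|
\]
for every $Y \subseteq V(G)$ that misses some strand. Then $G$ has pairwise edge-disjoint connected
subgraphs $C_1, \dots, C_m$, every two of which share a vertex, such that $x_i \in V(C_i)$ for
all $i$.
\end{lemma}

\begin{proof}
For $\cA \subseteq \cB$, let $E(\cA)$ be the set of edges of the strands in $\cA$. For
$Y \subseteq V(G)$ put
\[
c_\cA(Y) = |\{ i : x_i \notin Y \}| + |\delta(Y) \setminus E(\cA)|
          + |\{ B \in \cA : B \text{ meets } Y \}|,
\]
and let $\lambda(\cA)$ be the minimum of $c_\cA(Y)$ over all $Y$.

It suffices to find $\cA$ with $\lambda(\cA) \ge m$. To see this, give each edge of $G - E(\cA)$
capacity one, and add a source with an arc of capacity one to $x_i$ for each $i$. For each
$B \in \cA$, add a node with arcs of infinite capacity from all vertices of $B$ and an arc of
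capacity one to a common sink. The cheapest cut whose source side intersects $V(G)$ in $Y$ has
capacity $c_\cA(Y)$. So if $\lambda(\cA) \ge m$, the max-flow min-cut theorem gives an integral flow
of value $m$. This yields distinct strands $B_1, \dots, B_m \in \cA$ and edge-disjoint paths
$P_1, \dots, P_m$ in $G - E(\cA)$, where $P_i$ joins $x_i$ to a vertex of $B_i$. We then take
$C_i = P_i \cup B_i$.

Among the sets $\cA \subseteq \cB$ with $|\cA| \ge m^2 - (m-1)\lambda(\cA)$, which include $\cB$
itself, choose one with $\lambda(\cA)$ maximum. Suppose that $\lambda(\cA) \le m-1$. Each of the
three terms of $c_\cA$ is a submodular function of $Y$, so the union $Y^*$ of all minimizers of
$c_\cA$ is again a minimizer. Let $\cA'$ be the set of strands of $\cA$ that miss $Y^*$. At most
$c_\cA(Y^*) \le m-1$ strands of $\cA$ meet $Y^*$, and hence
\[
|\cA'| \ge m^2 - (m-1)(\lambda(\cA)+1) \ge m.
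\]
The first inequality and the choice of $\cA$ imply that $\lambda(\cA') \le \lambda(\cA)$. Fix $Y$
with $c_{\cA'}(Y) \le \lambda(\cA) < m$.

Since $|\cA'| \ge m$, the set $Y$ misses a strand. By Observation \ref{obs:cut}, each strand of
$\cA \setminus \cA'$ that meets $Y$ has an edge in $\delta(Y)$. Such a strand contributes exactly
one to $c_\cA(Y)$, while its edges contribute at least one to $c_{\cA'}(Y)$. All other contributions
to the two numbers agree, so $c_\cA(Y) \le c_{\cA'}(Y) \le \lambda(\cA)$. Therefore
$Y \subseteq Y^*$, and $Y$ misses every strand of $\cA'$. But then
\[
c_{\cA'}(Y) = |\{ i : x_i \notin Y \}| + d(Y) \ge m
\]
by hypothesis, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

One more lemma is needed to select the branch vertices. It is a variant of the anti-isolation lemma
from the theory of important separators (see \cite{M} for that theory, and \cite{HSW} for a recent
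form of the lemma). A factorial bound is enough for us, and it follows from a direct induction.

Given a graph $G$ and a set $Z \subseteq V(G)$, define the \emph{weight} of a set
$Y \subseteq V(G)$ to be $d(Y) + |Y \cap Z|$.

\begin{lemma}\label{lem:light}
Let $G$ be a graph, let $Z \subseteq V(G)$ and $v \in V(G)$, and let $p \ge 0$ be an integer. At
most $p!$ vertices of $Z$ belong to some connected set that contains $v$ and has weight at most $p$.
\end{lemma}

\begin{proof}
We use induction on $p$. Call a set \emph{light} if it is connected, contains $v$, and has weight at
most $p$. We may assume that some light set $Y_0$ contains a vertex $z_0 \in Z$, and in particular
that $p \ge 1$.

Suppose that $z \in Z \setminus Y_0$ lies in a light set $Y$, and let $Y'$ be the vertex set of the
component of $G[Y \setminus Y_0]$ that contains $z$. As $Y$ is connected and contains $v \in Y_0$,
the set $Y'$ contains a neighbor of $Y_0$. Consider the weight of $Y'$ in $G - Y_0$ with respect to
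$Z \setminus Y_0$. Every edge and vertex it counts is also counted by the weight of $Y$ in $G$. The
latter counts at least one more item: either $z_0 \in Y$, or a path from $v$ to $z_0$ in $G[Y_0]$
has an edge in $\delta(Y)$. Thus $Y'$ has weight at most $p-1$ in $G - Y_0$.

Apply the induction hypothesis in $G - Y_0$ to each of the at most $d(Y_0)$ neighbors of $Y_0$. It
shows that the number of vertices of $Z$ in light sets is at most
\[
|Y_0 \cap Z| + d(Y_0)\,(p-1)! \le p \cdot (p-1)! = p!. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With the functions from Theorem \ref{thm:grid} and Lemma \ref{lem:grid}, set
\[
m = kn, \qquad t = (2m+1)!, \qquad g(k,n) = w(\ell(t))\, t^3 .
\]
Let $G$ be a $k$-edge connected graph of tree-cut width greater than $g(k,n)$, and let $H$ be an
$n$-vertex graph of maximum degree at most $k$. Then $G$ has a weave of order $t$. This follows from
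Lemma \ref{lem:tcw} if the tree-width of $G$ is less than $w(\ell(t))$, and from Theorem
\ref{thm:grid} and Lemma \ref{lem:grid} otherwise. Let $Z$ be the set of roots of the weave, and
measure weights with respect to $Z$.

Choose a set $S$ of $n$ roots, no two of which lie in a common connected set of weight at most $2m$.
This can be done greedily: by Lemma \ref{lem:light}, each chosen root rules out itself and at most
$(2m)!$ others, and $t \ge n\,((2m)!+1)$.

We claim that $d(Y) \ge k\,|Y \cap S|$ for every set $Y$ that misses some strand. This is clear if
$d(Y) \ge m$. Otherwise $Y$ has weight less than $2m$, by Observation \ref{obs:cut}. Let
$Y_1, \dots, Y_q$ be the vertex sets of the components of $G[Y]$. The cuts $\delta(Y_j)$ partition
$\delta(Y)$, so each $Y_j$ has weight less than $2m$ and contains at most one vertex of $S$. Each
$Y_j$ is also a non-empty proper subset of $V(G)$, so $d(Y_j) \ge k$. Hence
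$d(Y) \ge kq \ge k\,|Y \cap S|$, as claimed.

As $t \ge m^2$, we may apply Lemma \ref{lem:link} to the list in which each vertex of $S$ appears
$k$ times. For each $s \in S$ we obtain $k$ connected subgraphs containing $s$, and these $m$
subgraphs are pairwise edge-disjoint and pairwise intersecting. Fix a bijection
$\pi \colon V(H) \to S$. To each edge of $H$, with ends $u$ and $v$ say, allot one subgraph of
$\pi(u)$ and one of $\pi(v)$. Since $H$ has maximum degree at most $k$, we can do this without
using any subgraph twice. The union of the two subgraphs allotted to the edge is connected, and so
contains a path from $\pi(u)$ to $\pi(v)$. These paths are pairwise edge-disjoint, and form an
immersion of $H$ in $G$.
\end{proof}

Since $\ell(t) = O(t^7)$ and $w$ can be taken to be a polynomial \cite{CC}, the proof gives
$g(k,n) = 2^{O(kn \log (kn))}$.

\end{document}
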